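\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\sE}{\mathsf E}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Universality of uniform attractors for non-autonomous\\ wave equations with nonlinear damping}
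\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the long-time behavior that the equation
$u_{tt}+h(u_t)-\Delta u+u^3=g(x,t)$ can have when the domain and the damping are fixed and only the force varies. Every smooth embedding of an $n$-ball into its interior is, up to an arbitrarily small $C^r$ perturbation, the period map on a globally and exponentially attracting invariant manifold for some smooth time-periodic force. The size of this force depends only on $n$. For general bounded forces with bounded time derivative we classify the kernels exactly: a compact metric space is homeomorphic to the kernel for some such force if and only if it is finite-dimensional and has trivial shape.

{\bf Keywords:} Non-autonomous systems; Wave equation; Nonlinear damping; Uniform attractor; Kernel; Inertial manifold; Universality.
\end{abstract}

\section{Introduction}

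Let $\Omega\subset\R^3$ be a bounded connected domain with smooth boundary. We study the forced wave equation
\begin{equation}\label{eq}
u_{tt}+h(u_t)-\Delta u+u^3=g(x,t),\qquad u|_{\partial\Omega}=0,
\end{equation}
in the energy space $X=H_0^1(\Omega)\times L^2(\Omega)$. The damping $h\in C^\infty(\R)$ is odd and satisfies
\begin{equation}\label{H}
c_1(1+|s|)^{p-1}\le h'(s)\le c_2(1+|s|)^{p-1},\qquad c_1>0,\quad 1\le p<5 .
\end{equation}
Examples are $\gamma s$, $\gamma s+s^3$ and $s(1+s^2)^{(p-1)/2}$. No smallness or largeness is assumed.

Sun, Cao and Duan \cite{SCD} proved that equations of this type have a compact uniform attractor when $g$ is bounded and $g_t$ is translation bounded. For $g\in W^{1,\infty}(\R;L^2)$ they represented it as a union of kernel sections. The general theory is in \cite{CV}, dimension estimates for kernel sections are in \cite{ZW}, and wider classes of forces are treated in \cite{Ze,XKSZ}. For the autonomous problem see \cite{CL}, and \cite{LMHZ,LN} for nonlinearities up to the quintic one.

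These theorems bound the complexity of the dynamics from above, but they do not tell us which dynamics occur. If $g$ is independent of time, the attractor of \eqref{eq} is a single point. Our aim is to show that a time-dependent force changes this as much as possible. Fix any $\Omega$ and $h$ as above.

\begin{enumerate}
\item[(I)] \emph{All dissipative finite-dimensional dynamics occur} (Theorem \ref{main1}). Let $\Phi$ be a smooth embedding of the closed $n$-ball into its interior. There is a smooth time-periodic force for which the period map has an invariant $n$-ball that attracts all bounded subsets of $X$ exponentially, and on which it is as $C^r$-close to $\Phi$ as we wish. The $C^j$ norms of the force depend neither on $\Phi$ nor on the accuracy.
\item[(II)] \emph{The kernels can be classified} (Theorem \ref{main2}). A nonempty compact metric space is homeomorphic to the set of bounded complete trajectories of \eqref{eq} for some $g\in W^{1,\infty}(\R;L^2)$ if and only if it is finite-dimensional and has trivial shape.
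\end{enumerate}
In particular, \eqref{eq} has strange attractors with any number of unstable directions.

The closest earlier results are the realization theorems for parabolic equations of Pol\'a\v cik \cite{Po}, Dancer and Pol\'a\v cik \cite{DP}, Prizzi and Rybakowski \cite{PR} and Vakulenko \cite{Va}, and Tao's theorem \cite{Ta} for undamped wave systems. There the nonlinearity, the coefficients or the domain are adapted to the prescribed dynamics. Horseshoes and strange attractors have been found in particular perturbative regimes of dissipative equations \cite{HM,Li,LWY}. The shape of attractors was studied in \cite{GS,KR}; the realizations in \cite{GS} use flows constructed for the purpose. We know of no earlier result like (I) or (II) for a fixed scalar wave equation.

As in Coron's return method \cite{Co}, we linearize around trajectories going from $0$ to $0$. The cubic term then provides a potential that we can control. Short strong potentials act as kicks, a device familiar from bilinear control \cite{Pz}. Superlinear damping would destroy the effect of a kick, and we avoid this by concentrating the trajectory on a set of small measure. We obtain a contracting pulse and an expanding pulse. Long runs of the first, followed by long runs of the second, converge to a nonlinear map of finite rank. This reduces the problem to composing maps of $\R^m$, where rescaling extracts quadratic shears, in the spirit of Turaev \cite{Tu}.

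Section 2 collects definitions and two standard tools. Section 3 shows abstractly that a few pulses generate all smooth maps. Section 4 gives a criterion under which the kernel can be prescribed. In Section 5 we verify all hypotheses for \eqref{eq} and prove (I) and (II).

\section{Preliminaries}

Let $U(t,\tau)$ be a continuous process in a Banach space $X$ with a bounded uniformly absorbing set. Its \emph{kernel} $\cK$ is the set of bounded complete trajectories, with the topology of locally uniform convergence, and $\cK(s)=\{y(s):y\in\cK\}$ is a \emph{kernel section}. For any $t_j\downarrow-\infty$, the map $y\mapsto(y(t_j))_j$ identifies $\cK$ with the space of bounded backward orbits, with the product topology. The \emph{uniform attractor} $\mathscr A$ is the smallest closed set such that $\sup_\tau\dist(U(\tau+t,\tau)B,\mathscr A)\to0$ as $t\to\infty$ for all bounded $B$; see \cite{CV}.

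We write $\BB$ for the closed unit ball of $\R^n$. A nonempty compact subset of a Fr\'echet space has \emph{trivial shape} if it is contractible in each of its neighborhoods. This property does not depend on the embedding.

\begin{proposition}\label{cell}
A finite-dimensional compact metric space of trivial shape is homeomorphic, for some $n$, to $\bigcap_j\beta_j(\BB)$, where $\beta_j:\BB\to\R^n$ are smooth embeddings, $\beta_0={\rm id}$ and $\beta_{j+1}(\BB)\subset\inte\beta_j(\BB)$.
\end{proposition}

Indeed, by \cite{La} the space embeds in some $\R^n$, $n\ge5$, as the intersection of topological $n$-cells, each in the interior of the preceding one. These interiors are diffeomorphic to $\R^n$ by \cite{St}, so smooth balls can be inserted between the cells.

A map between Banach spaces is called \emph{smooth} if every point has a neighborhood on which all its derivatives are bounded. The next lemma is a form of the classical constructions of Koenigs and Poincar\'e.

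\begin{lemma}\label{KP}
Let $L$ be a bounded operator on a Banach space $Y$, and $\Pi$ a bounded projection with $L\Pi=\Pi L=\Pi$, such that $L(I-\Pi)$ has spectral radius less than $1$. Let $G_j$ be defined on a fixed ball about $0$, with $G_j(0)=0$, $DG_j(0)=L$ and $\|G_j-L\|_{C^r}\le C_r2^{-j}$ for all $r$. Then
\[
\tilde\kappa=\lim G_{i-1}\circ\dots\circ G_0,\qquad \tilde\nu=\lim G_0\circ\dots\circ G_{i-1}
\]
exist in every $C^r$ on a smaller ball. Moreover $D\tilde\kappa(0)=D\tilde\nu(0)=\Pi$, $\Pi\tilde\kappa=\tilde\kappa$ and $\tilde\nu\circ\Pi=\tilde\nu$.
\end{lemma}

\begin{proof}
Choose an equivalent norm with $\|L\|\le1$. Any composition of distinct $G_j$ increases norms by at most the factor $\prod(1+C2^{-j})$. By the chain rule and induction on $r$, these compositions are uniformly bounded in $C^r$ on a smaller ball. Now
\[
G_{i-1}\circ\dots\circ G_0=L^i+\sum_{j<i}L^{i-1-j}(G_j-L)\circ G_{j-1}\circ\dots\circ G_0 .
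\]
The $j$th term is $O(2^{-j})$ in $C^r$, and $L^i\to\Pi$. This gives $\tilde\kappa$. In the same way $G_j\circ\dots\circ G_{i-1}=L^{i-j}+O(2^{-j})$. Hence $G_0\circ\dots\circ G_{i-1}-G_0\circ\dots\circ G_{j-1}\circ\Pi\to0$ in $C^r$ as $j\to\infty$, uniformly in $i\ge2j$. This gives $\tilde\nu$.
\end{proof}

\section{Abstract results}

Let $\mathscr P$ be a set of smooth maps from open subsets of a Banach space $Y$ to $Y$. A \emph{word} is a finite composition of elements of $\mathscr P$.

\subsection{Reduction to finite dimensions}

Our first assumption is the following.
\begin{enumerate}
\item[(A1)] There are $\sE,\sC\in\mathscr P$ fixing $0$ such that $\frac12D\sE(0)$ and $2D\sC(0)$ satisfy the hypotheses on $L$ in Lemma \ref{KP}, with projections $\Pi_\sE,\Pi_\sC$ of rank $m$. The projection $\Pi_\sE$ is injective on $\Ran\Pi_\sC$.
\end{enumerate}
Apply Lemma \ref{KP} to $G_j=2^{j+1}\sC(2^{-j}\cdot)$ and to $G_j=2^j\sE(2^{-j-1}\cdot)$. On some open ball $O$ about $0$ we get, in every $C^r$,
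\begin{equation}\label{lim}
2^i\sC^i\to\tilde\kappa,\qquad \sE^i(2^{-i}\cdot)\to\tilde\nu=\tilde\nu\circ\Pi_\sE .
\end{equation}
Identify $\Ran\Pi_\sE$ with $\R^m$. Let $\cD\subset\R^m$ be an open ball about $0$, so small that $\cD$ and $\{y\in\Ran\Pi_\sC:\Pi_\sE y\in\cD\}$ lie in $\frac12O$. Put
\[
\kappa=\Pi_\sE\tilde\kappa:O\to\R^m,\qquad \nu=\tilde\nu|_{\cD}:\cD\to Y .
\]
For each $l\in\mathbb Z$, \eqref{lim} gives, in every $C^r$,
\begin{equation}\label{filter}
\sE^{i+l}\sC^i\longrightarrow\nu(2^l\kappa)\quad(i\to\infty)\qquad\text{on }\{y\in O:2^l\kappa(y)\in\cD\}.
\end{equation}
For a word $\sN$ we write $\hat\sN=\kappa\circ\sN\circ\nu$, wherever this is defined.

\subsection{Realizable maps}

\begin{definition}
A smooth map $\Psi$ from an open subset of $\R^m$ to $\R^m$ is \emph{realizable} if, on every compact subset of its domain and for every $r$, it is a $C^r$ limit of maps $2^{l'}\hat\sN(2^{-l}\cdot)$, where $\sN$ is a word and $l,l'\in\mathbb Z$.
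\end{definition}

We make three further assumptions.
\begin{enumerate}
\item[(A2)] The matrices $D\hat\sN(0)$, for $\sN\in\mathscr P$ with $\sN(0)=0$, cover a neighborhood of $I$.
\item[(A3)] There is a smooth curve $\mathsf T_s\in\mathscr P$ with $\mathsf T_0(0)=0$, $\det D\hat{\mathsf T}_0(0)>0$ and $\partial_s\hat{\mathsf T}_s(0)|_{s=0}\ne0$.
\item[(A4)] There is $\mathsf W\in\mathscr P$ with $\hat{\mathsf W}(\xi)=L(\xi+Q(\xi)+O(|\xi|^3))$, where $\det L>0$, $Q$ is quadratic, and $Q(a)\notin\R a$ for some $a$.
\end{enumerate}
Let $\xi'\in\R^n$ denote the first $n$ coordinates of $\xi\in\R^m$.

\begin{theorem}\label{real}
Assume {\rm(A1)--(A4)} and $m\ge2n+2$. If $\psi:\R^n\to\R^n$ is smooth and $S:\R^n\to\R^m$ is linear, then $\xi\mapsto S\psi(\xi')$ is realizable.
\end{theorem}

\begin{proof}
{\it Step 1.} Limits of realizable maps, with all derivatives on compact sets, are realizable. So are compositions. Indeed, if $\Psi_j=2^{l_j'}\hat\sN_j(2^{-l_j}\cdot)$, then by \eqref{filter}
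\[
\Psi_2\circ\Psi_1=\lim_{i\to\infty}2^{l_2'}\kappa\circ\sN_2\,\sE^{i+l_1'-l_2}\sC^i\,\sN_1\circ\nu(2^{-l_1}\cdot)
\]
on compact subsets of the domain of $\Psi_2\circ\Psi_1$.

{\it Step 2.} If $\sN(0)=0$, then $2^l\hat\sN(2^{-l}\cdot)\to D\hat\sN(0)$. By (A2), all matrices with positive determinant are realizable, and hence so are all singular matrices. By (A3), the maps $2^l\hat{\mathsf T}_{2^{-l}}(2^{-l}\cdot)$ converge to an orientation-preserving affine map that moves $0$. Composing with linear maps, we obtain all translations.

{\it Step 3.} By (A4), $\Theta=L^{-1}\hat{\mathsf W}$ is realizable. Complete $a,Q(a)$ to a basis, and put $\Delta_\delta={\rm diag}(\delta,\delta^2,\dots,\delta^2)$ in this basis. As $\delta\to0$,
\[
\Delta_\delta^{-1}\Theta(\Delta_\delta\xi)\to\xi+\xi_1^2\,Q(a).
\]
Since $m\ge3$, conjugation by matrices of positive determinant gives $\xi\mapsto\xi+\ell(\xi)^2v$ for every vector $v$ and linear form $\ell$ with $\ell(v)=0$. By polarization, $\xi\mapsto\xi+\ell_1(\xi)\ell_2(\xi)v$ is realizable whenever $\ell_1(v)=\ell_2(v)=0$.

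{\it Step 4.} By density we may assume that $\psi$ is a polynomial. Besides $\xi'$, single out $n$ output coordinates and two coordinates $w_1,w_2$. First set all coordinates other than $\xi'$ to zero. To compute a monomial, set $w_1=1$ and repeatedly apply the two operations $w_2\mapsto w_2+w_1\xi_i$ and $(w_1,w_2)\mapsto(w_2,0)$. Then add a multiple of $w_1$ to an output coordinate. When all monomials have been treated, apply $S$ to the output and discard the other coordinates. Each operation is realizable by Steps 2 and 3.
\end{proof}

\section{A criterion for prescribing the kernel}

Let $Y\subset X$ be Hilbert spaces with compact embedding. Let $\mathscr W$ be a set of maps $X\to X$, each Lipschitz on bounded sets.

\begin{definition}\label{univ}
The set $\mathscr W$ is \emph{$n$-universal} if there are $r_0>0$, a closed ball $\cB$ about $0$ in $Y$, and maps $\Xi:\cB\to\R^n$, $\Gamma:2\BB\to\frac12\cB$ with bounded derivatives of all orders and $\Xi\circ\Gamma={\rm id}$, such that the following hold.
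\begin{enumerate}
\item[(U1)] For every bounded $B\subset X$ there is $k_0$ such that $\|\sP_k\cdots\sP_1y\|_X\le r_0$ for all $y\in B$, $k\ge k_0$ and $\sP_i\in\mathscr W$.
\item[(U2)] For every smooth $\psi:\R^n\to\BB$, every $r$ and every $\eps>0$, there is $\sP\in\mathscr W$ with
\begin{gather}
\|\sP-\Gamma\circ\psi\circ\Xi\|_{C^r(\cB;Y)}\le\eps,\label{U2a}\\
\dist_X(\sP y,\cB)\le\tfrac12\dist_X(y,\cB)\quad\text{if }\|y\|_X\le r_0.\label{U2b}
\end{gather}
\end{enumerate}
\end{definition}

The ball $\cB$ is compact in $X$, and $\sP\cB\subset\cB$ when $\eps$ is small. By (U1) and \eqref{U2b}, every bounded backward orbit of a sequence of such maps lies in $\cB$.

A smooth embedding $\Phi:\BB\to\inte\BB$ extends to a diffeomorphism of $\R^n$ by the disc theorem \cite{Pa}. We call $\psi$ an \emph{extension} of $\Phi$ if it is smooth on $\R^n$, agrees with this diffeomorphism near $\BB$, and takes its values in a compact neighborhood of $\Phi(\BB)$ in $\inte\BB$. This neighborhood can be chosen as small as we like.

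\begin{theorem}\label{crit1}
Let $\mathscr W$ be $n$-universal, $\Phi:\BB\to\inte\BB$ a smooth embedding, $r\ge1$ and $\eps>0$. Then there are $\sP\in\mathscr W$ and $C^r$ embeddings $\mathcal J:\BB\to Y$, $\tilde\Phi:\BB\to\inte\BB$ with
\[
\sP\circ\mathcal J=\mathcal J\circ\tilde\Phi,\qquad\|\tilde\Phi-\Phi\|_{C^r}<\eps .
\]
The set $\mathcal J(\BB)$ attracts bounded subsets of $X$ exponentially under iteration of $\sP$.
\end{theorem}

\begin{proof}
Apply (U2) to an extension $\psi$ of $\Phi$, with $r+1$ derivatives. For small $\eta>0$, for $\zeta$ near $\BB$ and $\|w\|_Y\le1$, put
\[
y=\Gamma(\zeta)+\eta w,\qquad
\mathcal T(\zeta,w)=\big(\Xi\sP y,\ \eta^{-1}(\sP y-\Gamma\Xi\sP y)\big).
\]
The map $(\zeta,w)\mapsto y$ carries $\mathcal T$ to $\sP$. Take first $\eta$ small and then the error in \eqref{U2a} small. Then $\mathcal T$ is as $C^{r+1}$-close as we wish to $(\zeta,w)\mapsto(\Phi(\zeta),0)$. Also, every point of $\sP\cB$ has the form $\Gamma(\zeta)+\eta w$ with $\zeta\in\BB$, $\|w\|_Y\le1$. Cutting off the difference in $\zeta$ outside $\BB$, we may assume that $\mathcal T=(\mathcal T_1,\mathcal T_2)$ is defined for all $\zeta\in\R^n$.

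Let $\sigma:\R^n\to Y$ satisfy $\|\sigma\|_{C^{r,1}}\le1$. The map $\zeta\mapsto\mathcal T_1(\zeta,\sigma(\zeta))$ is a small compactly supported perturbation of $\Phi$, hence a diffeomorphism. So $\mathcal T$ maps the graph of $\sigma$ to the graph of a map $\sigma_*$, and $\|\sigma_*\|_{C^{r,1}}\le1$. Since $\partial_w\mathcal T$ is small,
\[
\|\mathcal T_2(\zeta,w)-\sigma_*(\mathcal T_1(\zeta,w))\|_Y\le\tfrac12\|w-\sigma(\zeta)\|_Y .
\]
Thus $\sigma\mapsto\sigma_*$ is a contraction in the supremum norm, and the graph of its fixed point $\sigma$ attracts at the rate $2^{-j}$. Put $\mathcal J=\Gamma+\eta\sigma$ and $\tilde\Phi=\mathcal T_1(\cdot,\sigma(\cdot))$. The map $\mathcal J$ is an embedding because $\Xi\mathcal J$ is $C^1$-close to the identity.

Let $y$ range over a bounded subset of $X$. By (U1) and \eqref{U2b}, $\dist_X(\sP^ky,\cB)\le C2^{-k}$. Following the orbit of the nearest point of $\cB$, we get $\dist_X(\sP^{k+j}y,\mathcal J(\BB))\le C(M^j2^{-k}+2^{-j})$, where $M$ is a Lipschitz constant of $\sP$. Taking for $j$ a small fixed fraction of $k$ gives exponential attraction.
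\end{proof}

\begin{theorem}\label{crit2}
Let $\mathscr W$ be $n$-universal, and let $K=\bigcap_j\beta_j(\BB)$ be as in Proposition \ref{cell}. Then there are $\sP_1,\sP_2,\ldots\in\mathscr W$ such that $(y_j)\mapsto\Xi y_0$ is a homeomorphism onto $K$ from the space of bounded sequences in $X$ with $y_{j-1}=\sP_jy_j$.
\end{theorem}

\begin{proof}
{\it Step 1.} We choose $\sP_j$ inductively so that $q_j=\Xi\sP_1\cdots\sP_j\Gamma|_{\BB}$ is an embedding and
\begin{equation}\label{nest}
\beta_{j+1}(\BB)\subset\inte q_j(\BB),\qquad\Xi\sP_1\cdots\sP_j(\cB)\subset\beta_{j-1}(\BB).
\end{equation}
Start with $q_0={\rm id}$. Given $q_{j-1}$, the map $\Phi_j=q_{j-1}^{-1}\beta_j$ embeds $\BB$ in its interior. Apply (U2) to an extension $\psi_j$ of $\Phi_j$ with range very close to $\Phi_j(\BB)$. If the error is small, then $q_j$ is $C^1$-close to $\beta_j$ and \eqref{nest} holds. We impose further smallness conditions on the error in the next two steps.

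{\it Step 2.} Every bounded backward orbit lies in $\cB$. Put $\zeta_j=\Xi y_j\in\BB$ and $w_j=y_j-\Gamma\zeta_j$. For two orbits, let $a_j$ and $b_j$ be the norms of the differences of the $\zeta_j$ and of the $w_j$. Let $c_j>0$ satisfy $|\Phi_j\zeta-\Phi_j\bar\zeta|\ge c_j|\zeta-\bar\zeta|$ on $\BB$. By \eqref{U2a} we can arrange
\[
a_{j-1}\ge c_ja_j-\eps_j(a_j+b_j),\qquad b_{j-1}\le\eps_j(a_j+b_j),\qquad\eps_j=\tfrac14\min(c_j,1).
\]
If $b_j\le a_j$, then $b_{j-1}\le\frac12c_ja_j\le a_{j-1}$. So if $b_j>a_j$ for one $j$, the same holds for all larger $j$. Then $b_j\le\frac12b_{j+1}\le\frac14b_{j+2}\le\cdots$, and boundedness gives $b_j=0$, a contradiction. Hence $b_j\le a_j\le2a_{j-1}/c_j$ for all $j\ge1$. So $\Xi y_0$ determines the orbit.

{\it Step 3.} On $\cB$, each $\sP_j$ is the sum of a compact map and a $\frac12$-Lipschitz map. It therefore halves the Kuratowski measure of noncompactness in $Y$. Consequently the backward orbits form a compact subset of $Y^{\mathbb N}$, on which the topologies of $X$ and $Y$ agree. For the same reason, any sequence of backward orbit segments in $\cB$ with lengths tending to infinity has a subsequence converging in $Y$ to a backward orbit. By \eqref{nest}, $\Xi y_0\in K$ for every orbit, and each point of $K$ equals $\Xi y_0$ for segments of arbitrary length. So our map is a continuous bijection from a compact space onto $K$.
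\end{proof}

\section{Application to the wave equation}

\subsection{Mathematical setting}

Let $A=-\Delta$ with Dirichlet conditions, with eigenvalues $\lambda_1<\lambda_2\le\cdots$ and orthonormal eigenfunctions $e_j$. Let $P_N$ be the projection onto the first $N$ modes, acting componentwise on pairs. We write $\|\cdot\|$ for the $L^2$ norm, $\|(z,z')\|_X^2=\|\nabla z\|^2+\|z'\|^2$, and
\[
Y=D(A^{3/2})\times D(A),\qquad\gamma=h'(0).
\]
We use the following known facts; see \cite[Section 5]{SCD} and \cite{LS,CL}.
\begin{enumerate}
\item[(F1)] For $g\in L^\infty(\R;L^2)$, \eqref{eq} generates a process $U_g(t,\tau)$ in $X$, Lipschitz on bounded sets. Solutions have $u_t\in L^{p+1}_{loc}(L^{p+1})$. Solutions and their differences satisfy the energy identity.
\item[(F2)] There is an absorbing ball whose radius depends only on a bound for $\|g\|_{L^\infty(\R;L^2)}$. The entry time depends only on this bound and on the size of the data.
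\item[(F3)] For $g\in W^{1,\infty}(\R;L^2)$, the uniform attractor exists and is compact in $X$.
\end{enumerate}

A \emph{pulse} is a force $g\in C_c^\infty(\Omega\times(0,T))$ with its duration $T$. We also call the map $U_g(T,0)$ a pulse. Composing pulses corresponds to concatenating forces. Since $H^2(\Omega)$ is an algebra and $h(0)=0$, the map $(u,v)\mapsto(0,h(v)+u^3)$ is smooth on $Y$, with derivatives bounded on bounded sets. So a pulse is smooth in $Y$ on the open set of data whose solutions stay in $Y$ up to time $T$, and it depends smoothly on $g$.

Every $\bar u\in C_c^\infty(\Omega\times(0,T))$ solves \eqref{eq} for the pulse $g=\bar u_{tt}+h(\bar u_t)+A\bar u+\bar u^3$. This pulse fixes $0$. Its derivative at $0$ is the time-$T$ map $M$ of
\begin{equation}\label{lin}
z_{tt}+az_t+Az+Vz=0,\qquad a=h'(\bar u_t)\ge c_1,\quad V=3\bar u^2 .
\end{equation}
When $\bar u=0$, we denote the solution operators of \eqref{lin} by $e^{t\mathcal A}$.

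\subsection{A priori estimates}

\begin{lemma}\label{apriori}
There are $C_0,c_0>0$, depending only on $\Omega$ and $h$, with the following properties. Let $\mathsf G$ be the pulse defined by $\bar u$, and put $\theta=C_0e^{-c_0T}$.
\begin{enumerate}
\item[(i)] $\|My\|_Y\le\theta\|y\|_Y+C\|y\|_X$, where $C$ depends on $\bar u$.
\item[(ii)] There are $N$ and $r_1>0$, depending on $\bar u$, such that
$\|\mathsf G(y^*+e)-\mathsf G(y^*)\|_X\le\theta\|e\|_X$
whenever $\|y^*\|_Y\le r_1$, $\|e\|_X\le r_1$ and $P_Ne=0$.
\end{enumerate}
Moreover, for $g=0$ all solutions tend to $0$ in $X$, uniformly on bounded sets.
\end{lemma}

\begin{proof}
Suppose that $w_{tt}+q+Aw=G$ with $qw_t\ge c_1w_t^2$. Put $E=\|(w,w_t)\|_X^2$, $\mathfrak d=\langle q,w_t\rangle$ and $\mathcal E=E+2\eps_0\langle w,w_t\rangle$. For small $\eps_0,c_0$ depending only on $c_1$ and $\lambda_1$, we have $E/2\le\mathcal E\le2E$ and
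\begin{equation}\label{basic}
\mathcal E'+4c_0\mathcal E+\mathfrak d\le C\|G\|^2+2\eps_0|\langle q,w\rangle| .
\end{equation}
In the rest of the proof of (i) and (ii), $C$ may depend on $\bar u$.

(i) Take $w=Az$, $q=aw_t$ and $G=-[A,a]z_t-A(Vz)$. The right side of \eqref{basic} is at most
\[
\mathfrak d+C\|(z,z_t)\|^2_{H^2\times H^1}\le\mathfrak d+C\|y\|_X\|y\|_Y .
\]
Integrate and use Young's inequality.

(ii) Let $u,u^*$ be the two solutions. Take $w=u-u^*$, $q=h(u_t)-h(u_t^*)$ and $G=(u^*)^3-u^3$, and put $d=\|e\|_X$. For small $r_1$, the functions $u^*$ and $u_t^*$ are bounded. Considering $|w_t|\le1$ and $|w_t|>1$ separately, we get from \eqref{H}
\begin{equation}\label{point}
|q|\le C|w_t|+C(qw_t)^{5/6},\qquad|q-h'(u_t^*)w_t|\le Cqw_t .
\end{equation}
Also $\|G\|\le C\|w\|+CE$ while $E\le1$. For small $d$, the energy identity gives $\sup E+\int_0^T\mathfrak d\le Cd^2$. By \eqref{point} and $H_0^1\subset L^6$, we have $2\eps_0|\langle q,w\rangle|\le\mathfrak d+C\|w\|^2+CE^3$. So \eqref{basic} yields
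\[
E(T)\le4e^{-4c_0T}d^2+C\sup_{[0,T]}\|w\|^2+Cd^4 .
\]
It remains to show that $\sup\|w\|/d\to0$ along any sequence with $N\to\infty$ and $r_1\to0$. The functions $w/d$ are bounded in the energy norm, and their initial data tend weakly to $0$. By \eqref{point}, they solve \eqref{lin} with coefficients $h'(u_t^*)\to a$ and $3(u^*)^2\to V$, up to an error $O(d)$ in $L^1(\Omega\times(0,T))$. Every weak limit thus solves \eqref{lin} with zero data, and vanishes. By the Arzel\`a--Ascoli theorem, $w/d\to0$ in $C([0,T];L^2)$.

Finally, let $g=0$ and take data in a bounded set $B$. The first bound in \eqref{point}, with $u^*=0$, gives $|\langle h(u_t),u\rangle|\le C_B\langle h(u_t),u_t\rangle+\frac12\|\nabla u\|^2$. Hence $\|(u,u_t)\|_X^2+\frac12\int u^4+2\eps_B\langle u,u_t\rangle$ decays exponentially for small $\eps_B>0$.
\end{proof}

\subsection{Control of the linearized equation}

Fix $n$, and choose $m\ge2n+2$ with $\lambda_m<\lambda_{m+1}$. Identify $\R^m$ with the span of $e_1,\dots,e_m$, and put $\iota\xi=(0,\xi)\in X$. Let $\mathcal Z$ be the set of real $m\times m$ matrices with $|\Lambda-I|\le\frac12$ in operator norm.

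\begin{proposition}\label{control}
There is a diagonal matrix $H$ such that $\pi(z,z')=P_mz'+HP_mz$ has the following property. For all $\mu,\eps,T_0>0$, there are $T\ge T_0$ and a continuous family $\bar u_\Lambda\in C_c^\infty(\Omega\times(0,T))$, $\Lambda\in\mathcal Z$, for which the time-$T$ maps of \eqref{lin} satisfy
\[
\|M_\Lambda-\mu\,\iota\Lambda\pi\|_{\mathcal L(X)}\le\eps .
\]
\end{proposition}

\begin{proof}
We first study the model equation
\begin{equation}\label{model}
z_{tt}+\gamma z_t+Az+Wz=0\quad\text{on }[0,T].
\end{equation}
Here $W$ is independent of $t$ on each interval of a finite partition. Its values are strictly positive functions in $C^\infty(\bar\Omega)$, depending continuously on $\Lambda\in\mathcal Z$. The partition does not depend on $\Lambda$. Let $\mathscr L$ be the set of families of operators on $X$ that are norm limits, uniformly in $\Lambda$, of time-$T$ maps of \eqref{model} with $T\to\infty$. The set $\mathscr L$ is closed. It is stable under products, and under multiplication by time-$T$ maps of \eqref{model}.

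In Steps 1--3 we use the variables $(z,z_t+\frac\gamma2z)$, which affects $\pi$ only by changing $H$. If $W=\gamma^2/4+q$, the time-$T$ map is then $e^{-\gamma T/2}U_q$, where $U_q$ is the time-$T$ map of $z_{tt}+Az+qz=0$. Let $U(t)$ be the unitary group obtained for $q=0$, and put $S(t)=A^{-1/2}\sin(tA^{1/2})$.

{\it Step 1. Kicks.} Put $\cN_\phi(z,z')=(0,-\phi z)$. This operator is compact, and $\cN_\phi^2=0$. We claim that
\begin{equation}\label{kick}
\cN_\phi U(t)\in\mathscr L\quad\text{for every family of smooth }\phi\ge0\text{ and every }t\in\R .
\end{equation}
By compactness, $U(-s)\cN_\phi U(s)\to\cN_\phi$ in norm as $s\to0$. So the propagator for $q=\phi/\tau$ over a time $\tau$ is $U(\tau)(I+\cN_\phi+o(1))$ as $\tau\to0$. Now take $q=0$ for a time $T$, followed by $q=e^{\gamma T/2}\phi/\tau$ for a time $\tau$. The resulting map of \eqref{model} differs from $\cN_\phi U(T)$ by at most $e^{-\gamma T/2}+o(1)$. By simultaneous Diophantine approximation, $U(T)\to U(t)$ strongly along some sequence $T\to\infty$, and likewise for the adjoints. Then $\cN_\phi U(T)\to\cN_\phi U(t)$ in norm, which proves \eqref{kick}.

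{\it Step 2. Diagonal matrices.} Fix $t_0>0$ such that $S(t_0)$ is invertible on $\R^m$, and let $z(t_0)$ be the first component of $U(t_0)y$. Define $\pi y=S(t_0)^{-1}P_mz(t_0)$. This map has the stated form, and $\pi\iota=I$.

Let $w$ be a real step function on $[0,T]$, and write $\cN=\cN_1$. Positive constants can be absorbed in $\phi$ in \eqref{kick}. So for small $\delta>0$,
\[
\delta^{-1}\cN U(-T)\,U_{\delta w}\,\cN U(t_0)\in\mathscr L .
\]
Since $\cN^2=0$, the limit as $\delta\to0$ is
\[
\cN\int_0^Tw(s)U(-s)\cN U(s)\,ds\;\cN U(t_0):\quad y\longmapsto\Big(0,\int_0^Tw(s)S(s)^2ds\;z(t_0)\Big).
\]
By density we may take any $w\in L^1(0,\infty)$. Choose $w$ whose cosine transform is a given $\varphi\in C_c^\infty(0,\infty)$. Then $\int w=0$ and $\int w(s)S(s)^2ds=-\frac12A^{-1}\varphi(2A^{1/2})$. Hence $\iota F(A)\pi\in\mathscr L$ for every real function $F$.

{\it Step 3. All matrices.} We have $\pi\cN_\phi U(t_0)\iota=-P_m\phi S(t_0)$. By Step 2, it follows that $\iota(P_m\phi P_m)\pi\in\mathscr L$ for every family $\phi\ge0$.

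Let $\mathfrak g$ be the set of matrices $Z$ such that $\iota e^{\vartheta Z}\pi\in\mathscr L$ for all continuous $\vartheta:\mathcal Z\to\R$. It is closed, and it is a linear space by the Lie product formula. It is invariant under conjugation by $e^{tZ}$ for $Z\in\mathfrak g$, so it is a Lie algebra. Taking $\phi=1+\vartheta\varphi/j$ and $j$th powers, we see that $P_m\varphi P_m\in\mathfrak g$ for every real smooth $\varphi$. Letting $\varphi$ concentrate at $x\in\Omega$ gives $v_x\otimes v_x\in\mathfrak g$, where $v_x=(e_1(x),\dots,e_m(x))\ne0$. For $v=v_x$ and $\bar v=v_{\bar x}$,
\begin{align*}
[v\otimes v,\bar v\otimes\bar v]&=\langle v,\bar v\rangle(v\otimes\bar v-\bar v\otimes v),\\
[v\otimes v,v\otimes\bar v-\bar v\otimes v]&=|v|^2(v\otimes\bar v+\bar v\otimes v)-2\langle v,\bar v\rangle\,v\otimes v .
\end{align*}
So $v_x\otimes v_{\bar x}\in\mathfrak g$ whenever $\langle v_x,v_{\bar x}\rangle\ne0$. By analyticity of the $e_j$, this holds for a dense set of pairs. The $v_x$ span $\R^m$, so $\mathfrak g$ contains all matrices. Expanding $\log\Lambda$ in a basis and using the product formula once more, we get $\mu\,\iota\Lambda\pi\in\mathscr L$.

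{\it Step 4. Potentials with small support.} We return to the original variables. All limits below are uniform in $\Lambda$. Let $M^0=B_k\cdots B_1$ be a time-$T$ map of \eqref{model}, where $B_i$ corresponds to the potential $W_i$ and the time $t_i$. It suffices to find maps $M^{(j)}$ of \eqref{lin}, with durations at least $T$, such that
\begin{equation}\label{goal}
\limsup_{j\to\infty}\|M^{(j)}-M^0\|\le2e^{-\gamma T/2}.
\end{equation}

First, if $V_l\to W$ weakly-$*$ in $L^\infty(\Omega)$, then the corresponding propagators of \eqref{model} converge in norm. To see this, let $z$ solve \eqref{model} with data of norm $1$. The difference $d$ of the two solutions satisfies
\[
d_{tt}+\gamma d_t+Ad+V_ld=(W-V_l)z
\]
with zero data. The term $(W-V_l)(I-P_N)z$ is $O(\lambda_N^{-1/2})$ in $L^2$. The term $(W-V_l)P_Nz$ and its time derivative tend to $0$ in $H^{-1}$, uniformly in the data. The energy estimate, with an integration by parts in time for this second term, proves the claim.

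Take a smooth $\mathbb Z^3$-periodic function $\sigma$ such that $3\sigma^2$ has mean $1$ and the support of $\sigma$ has density less than $1/j$. Let $\sigma_j$ be $\sigma(lx)$, cut off near $\partial\Omega$, with $l$ large. By the claim, we can choose $\sigma_j\in C_c^\infty(\Omega)$ so that $|\supp\sigma_j|\to0$ and the propagators $B_i^{(j)}$ for the potentials $3\sigma_j^2W_i$ converge in norm to $B_i$.

{\it Step 5. Switching.} Put $\bar u=\sigma_j\sqrt{W_i}$ on the $i$th interval, so that $a=\gamma$ there. Insert intervals of length $\tau$ on which $\bar u$ interpolates smoothly between consecutive values, starting from $0$ and ending at $0$. Let $J$ be the propagator of \eqref{lin} over one inserted interval. Since $a\ge0$, we have $\|J\|\le e^{C_j\tau}$, however large $a$ may be.

Let $z_0\in C_c^\infty(\Omega)$ and $z_1\in C_c^\infty(\Omega\setminus\supp\sigma_j)$. Then $az_1=\gamma z_1$, so $z_0+tz_1$ solves \eqref{lin} with an error bounded in $L^2$ independently of $\tau$. Hence $Jy-y=O(\tau)$ for $y=(z_0,z_1)$. By density, every $y=(z_0,z_1)\in X$ satisfies
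\[
\limsup_{\tau\to0}\|Jy-y\|_X\le2\|z_1\|_{L^2(\supp\sigma_j)} .
\]
We can therefore choose $\tau=\tau_j$ so that $\|J\|\le1+o(1)$ and $J\to I$ strongly as $j\to\infty$. These two properties imply that $J^*\to I$ strongly.

By Duhamel's formula, $B_i=e^{-\gamma t_i/2}U(t_i)+K_i$ with $K_i$ compact. Expand $M^{(j)}=J_kB_k^{(j)}\cdots J_1B_1^{(j)}J_0$ accordingly, up to $o(1)$. Every term containing some $K_i$ converges in norm to the corresponding term of $M^0$. The remaining term has norm at most $e^{-\gamma T/2}+o(1)$. This proves \eqref{goal}.
\end{proof}

\subsection{Verification of the abstract hypotheses}

\begin{proposition}\label{verify}
There is a set $\mathscr P$ of pulses that satisfies {\rm(A1)--(A4)} and whose forces are bounded in every $C^j$. The pulse $\sC$ can be chosen so that the number $\theta$ of Lemma \ref{apriori} satisfies $\theta\le\min(\frac18,\frac1{2L_\sE})$, where $L_\sE\ge1$ is a Lipschitz constant of $\sE$ on the unit ball of $X$.
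\end{proposition}

\begin{proof}
Fix $\tau_0>0$ so small that $\det(\pi e^{\tau_0\mathcal A}\iota)>0$. We apply Proposition \ref{control} with a small $\eps$. The constants in $O(\eps)$ below do not depend on the pulses.

{\it Step 1.} Let $\mu=2$ or $\mu=\frac12$, and take $T_0$ so large that $\theta\le\frac18$. The Riesz projection $\Pi_\Lambda$ of $M_\Lambda$ for the circle $|z-\mu|=3\mu/4$ equals $\iota\pi+O(\eps)$, and $M_\Lambda(I-\Pi_\Lambda)=O(\eps)$. The matrix
\[
\mu^{-1}\pi M_\Lambda(\pi|_{\Ran\Pi_\Lambda})^{-1}=\Lambda+O(\eps)
\]
is continuous in $\Lambda$. By Brouwer's theorem it equals $I$ for some $\Lambda$. For this $\Lambda$ we have $M\Pi=\mu\Pi$ and $\|M(I-\Pi)\|_{\mathcal L(X)}\le\frac18$.

If $y\in Y$, then $\mu^{-j}M^jy$ converges to $\Pi y$ in $X$, and it is bounded in $Y$ by Lemma \ref{apriori}(i). So $\Pi Y\subset Y$, and $\Ran\Pi\subset Y$ by density. The same lemma gives $\|M^jy\|_Y\le Cj8^{-j}\|y\|_Y$ on $Y\cap\ker\Pi$. We choose first $\sE$, with $\mu=2$, and then $\sC$, with $\mu=\frac12$ and $T_0$ large. This gives (A1) and the bound on $\theta$.

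Identify $\Ran\Pi_\sE$ with $\R^m$ by means of $\pi$. In the operator norms defined by $X$,
\begin{equation}\label{close}
D\kappa(0)=\pi\Pi_\sE\Pi_\sC=\pi+O(\eps),\qquad D\nu(0)=\iota+O(\eps).
\end{equation}

{\it Step 2.} For $\mu=1$ we have $D\kappa(0)M_\Lambda D\nu(0)=\Lambda+O(\eps)$. Brouwer's theorem gives (A2).

{\it Step 3.} The matrix $L=D\kappa(0)e^{\tau_0\mathcal A}D\nu(0)$ has positive determinant. Let $\ell(\xi)=\xi_3$, and define $\omega(t)\in L^2$ by
\[
\langle\omega(t),\varphi\rangle=\ell L^{-1}D\kappa(0)e^{(\tau_0-t)\mathcal A}(0,\varphi),\qquad0\le t\le\tau_0 .
\]
For $a\in\R^m$, let $z_a$ be the first component of $e^{t\mathcal A}D\nu(0)a$. Write $z_1,z_2$ for the functions corresponding to $a=e_1,e_2$. Since $D\nu(0)a\in Y$, both $z_a$ and $\dot z_a=\partial_tz_a$ are bounded. We claim that for small $\eps$,
\begin{equation}\label{wr}
\omega\,(z_1\dot z_2-z_2\dot z_1)\ne0\quad\text{on a subset of }\Omega\times(0,\tau_0)\text{ of positive measure.}
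\end{equation}
By \eqref{close}, as $\eps\to0$ this product converges in measure to
\[
\alpha(t)(\zeta_1\zeta_2'-\zeta_2\zeta_1')(t)\,e_1(x)e_2(x)e_3(x).
\]
Here $\alpha$ is analytic, $\alpha(\tau_0)\ne0$, and $\zeta_j''+\gamma\zeta_j'+\lambda_j\zeta_j=0$ with $\zeta_j(0)=0$, $\zeta_j'(0)=1$. The Wronskian is not identically zero, because $\lambda_1<\lambda_2$. By analyticity the limit is nonzero almost everywhere, which proves \eqref{wr}. We now fix $\eps$.

Choose $\varphi\in C_c^\infty(\Omega\times(0,\tau_0))$ with $\iint\omega\varphi\ne0$. The pulses $\mathsf T_s$ with forces $s\varphi$, $|s|\le1$, satisfy (A3).

{\it Step 4.} For $b\in C_c^\infty(\Omega\times(0,\tau_0))$, let $\mathsf W_s$ be the pulse defined by $\bar u=sb$. Write
\[
\hat{\mathsf W}_s(\xi)=L_s(\xi+Q_s(\xi)+O(|\xi|^3)).
\]
Since $h''(0)=0$, the linear terms in the equation for $z=u-sb$ change only by $O(s^2)$. The quadratic terms are $s(3bz^2+\frac12h'''(0)b_t\dot z^2)+O(s^2)$. Therefore $L_s=L+O(s^2)$, and Duhamel's formula gives
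\begin{equation}\label{dQ}
\frac d{ds}\Big|_{s=0}\ell Q_s(a)=-3\iint\omega\,(bz_a^2+c\,b_t\dot z_a^2),\qquad c=\tfrac16h'''(0).
\end{equation}
Suppose that this vanishes for all $b$ and all $a$ in the span of $e_1,e_2$. Put $F_{ij}=\omega\dot z_i\dot z_j$. By polarization, $c\,\partial_tF_{ij}=\omega z_iz_j$ for $i,j\in\{1,2\}$. If $c=0$, this contradicts \eqref{wr}. If $c\ne0$, the $F_{ij}$ are absolutely continuous in $t$ for almost every $x$, and
\[
0=c\,\partial_t(F_{11}F_{22}-F_{12}^2)=\omega^2(z_1\dot z_2-z_2\dot z_1)^2,
\]
which again contradicts \eqref{wr}. So there are $b$, a small $s$ and a vector $a$ with $\ell(a)=0$ and $\ell Q_s(a)\ne0$. This is (A4).

The set $\mathscr P$ consists of $\sE$, $\sC$, the compact family of Step 2, the $\mathsf T_s$ and one $\mathsf W_s$. So its forces are bounded in every $C^j$.
\end{proof}

\begin{proposition}\label{isuniv}
There is a pulse $\sF$ with zero force such that the set $\mathscr W$ of maps $\sF\circ\sN$, with $\sN$ a word in $\mathscr P$, is $n$-universal.
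\end{proposition}

\begin{proof}
{\it Step 1. Choice of $\cB$ and $r_0$.} Let $N,r_1$ be given by Lemma \ref{apriori}(ii) for $\sC$, and put $\cB=\{\|y\|_Y\le\rho\}$. Given $\|y\|_X\le r_0$, let $y_0^*\in\cB$ be nearest to $y$ in $X$. Put $d=\|y-y_0^*\|_X\le r_0$ and
\[
y_{j+1}^*=\sC\big(y_j^*+P_N(\sC^jy-y_j^*)\big).
\]
As long as the argument of $\sC$ has $Y$-norm at most $r_1$, each step multiplies $\|\sC^jy-y_j^*\|_X$ by at most $\theta$. Choose an equivalent norm on $Y$ with $|\sC y|\le\frac12|y|+C|y|^2$ near $0$. Since $\theta\le\frac14$, the numbers $x_j=2^j|y_j^*|$ satisfy
\[
x_{j+1}\le x_j'(1+C2^{-j}x_j'),\qquad x_j'=x_j+C2^{-j}r_0 .
\]
So for small $\rho$ and $r_0$ the construction never stops, and
\begin{equation}\label{shadow}
\|\sC^iy-y_i^*\|_X\le\theta^id,\qquad\|2^iy_i^*\|_Y\le C(\rho+r_0).
\end{equation}
Fix $\rho$ and $r_0\le\frac12$ so small that
\[
\cB\subset O,\quad\kappa(\cB)\subset\cD,\quad2^iy_i^*\in O,\quad\Pi_\sE2^iy_i^*\in\cD,\quad\|\sE^jy_i^*\|_X\le\tfrac12\ \ (j\le i).
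\]
The last condition is possible by the uniform bounds in the proof of Lemma \ref{KP}.

{\it Step 2. Choice of $\sF$.} Let $R$ be the absorbing radius in (F2) for forces made of pulses from $\mathscr P$ and of zero forces. By Lemma \ref{apriori}, a zero pulse of sufficiently long duration $t\ge1$ maps the ball of radius $R$ in $X$ into the ball of radius $r_0$. This gives (U1).

We also need $f(t)=\det(D\kappa(0)e^{t\mathcal A}D\nu(0))\ne0$. Expand in eigenfunctions. The finitely many modes with $\lambda_j\le\gamma^2/4$ contribute exponential polynomials to the matrix entries. The others contribute $e^{-\gamma t/2}$ times absolutely convergent trigonometric series. So $f$ is a finite sum of terms $t^je^{\lambda t}a_{j\lambda}(t)$, with real $\lambda$ and almost periodic $a_{j\lambda}$. If $f$ vanished for all large $t$, the leading coefficient would tend to $0$ and hence vanish. All coefficients would then vanish, contrary to $f(0)\ne0$. We can therefore choose $\sF$ so that $D\hat\sF(0)$ is invertible as well.

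{\it Step 3. Choice of $\Gamma$ and $\Xi$.} Put $S\zeta=D\hat\sF(0)^{-1}(\zeta,0)$ for $\zeta\in\R^n$. The map $\zeta\mapsto(\hat\sF(S\zeta))'$ is tangent to the identity at $0$. Let $\chi$ be its local inverse. For small $\delta>0$, define
\[
\Gamma(\zeta)=\sF\nu(S\chi(\delta\zeta)),\qquad\Xi(y)=\delta^{-1}\kappa(y)' .
\]
Then $S\chi(2\delta\BB)\subset\cD$, $\Gamma(2\BB)\subset\frac12\cB$ and $\Xi\circ\Gamma={\rm id}$.

{\it Step 4. Proof of} (U2). Given $\psi$, put $\Psi(\xi)=S\chi(\delta\psi(\xi'/\delta))$, so that $\sF\circ\nu\circ\Psi\circ\kappa=\Gamma\circ\psi\circ\Xi$. By Theorem \ref{real}, $\Psi$ is approximated in $C^r(\bar\cD)$ by a map $2^{l'}\hat\sN(2^{-l}\cdot)$. Here $l\ge1$, since $\nu$ is defined only on $\cD$. Put
\[
\mathsf R=\sF\,\sE^{j+l'}\sC^j\,\sN,\qquad\sP=\mathsf R\,\sE^{i-l}\sC^i .
\]
By \eqref{filter}, for large $j$ the map $\mathsf R\nu(2^{-l}\cdot)$ is as close as we wish to $\sF\nu\Psi$ in $C^r(\bar\cD)$. In particular, we may assume that it takes values in $\frac34\cB$. Fix $j$. By \eqref{filter} again, \eqref{U2a} holds for large $i$.

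Now let $y,d,y_i^*$ be as in Step 1. By \eqref{lim}, the distance in $Y$ from $\sE^{i-l}y_i^*$ to the compact set $\nu(2^{-l}\bar\cD)$ tends to $0$ as $i\to\infty$, uniformly in $y$. So $\mathsf R\sE^{i-l}y_i^*\in\cB$ for large $i$. Let $L_{\mathsf R}$ be a Lipschitz constant of $\mathsf R$ on the unit ball of $X$. By \eqref{shadow} and $\theta L_\sE\le\frac12$, the iterates of $\sC^iy$ and $y_i^*$ under $\sE$ stay in this ball, and
\[
\|\sP y-\mathsf R\sE^{i-l}y_i^*\|_X\le L_{\mathsf R}L_\sE^{i-l}\theta^id\le L_{\mathsf R}2^{-i}d .
\]
This proves \eqref{U2b} for large $i$.
\end{proof}

\subsection{Structure of the uniform attractor}

\begin{theorem}\label{main1}
Let $\Omega$ and $h$ be as in Section 1, and let $n\ge1$. There are constants $K_0,K_1,\dots$, depending only on $\Omega$, $h$ and $n$, with the following property. For every smooth embedding $\Phi:\BB\to\inte\BB$, every $r\ge1$ and every $\eps>0$, there exist $T>0$, a $T$-periodic force $g\in C^\infty(\bar\Omega\times\R)$ with $\|g\|_{C^j}\le K_j$ for all $j$, and $C^r$ embeddings $\mathcal J:\BB\to X$, $\tilde\Phi:\BB\to\inte\BB$ such that:
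\begin{enumerate}
\item[(i)] $U_g(T,0)\circ\mathcal J=\mathcal J\circ\tilde\Phi$ and $\|\tilde\Phi-\Phi\|_{C^r(\BB)}<\eps$;
\item[(ii)] for some $c>0$ and every bounded $B\subset X$,
\[
\dist_X(U_g(kT,0)B,\mathcal J(\BB))\le C_Be^{-ck}\qquad(k\ge0);
\]
\item[(iii)] the kernel section and the uniform attractor of \eqref{eq} are
\[
\cK_g(0)=\mathcal J\Big(\bigcap_{k\ge0}\tilde\Phi^k(\BB)\Big),\qquad\mathscr A_g=\bigcup_{0\le t\le T}U_g(t,0)\cK_g(0).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{crit1} to the set $\mathscr W$ of Proposition \ref{isuniv}, and repeat the force of the resulting word periodically. This gives (i), (ii) and the bounds on $g$. By (ii), all bounded complete orbits of the period map lie in $\mathcal J(\BB)$, which gives the formula for $\cK_g(0)$. The $\omega$-limit set of a bounded set under the period map is invariant, so it lies in $\cK_g(0)$. By continuity and periodicity, the compact set $\bigcup_{0\le t\le T}U_g(t,0)\cK_g(0)$ is uniformly attracting. It consists of values of bounded complete trajectories, so it is minimal.
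\end{proof}

\begin{corollary}
For every $d\ge1$ there is a smooth periodic force for which the period map of \eqref{eq}, restricted to a globally attracting invariant manifold, has a uniformly hyperbolic attractor with $d$ expanding directions, positive topological entropy and an SRB measure.
\end{corollary}

\begin{proof}
Take the product of $d$ copies of Plykin's embedding of the disc \cite{Pl}, and restrict it to a smooth ball that contains its image and lies in the product of the discs. Hyperbolic attractors persist under small $C^1$ perturbations, and for $C^2$ maps they carry SRB measures \cite{Bo}. Apply Theorem \ref{main1} with $r=2$.
\end{proof}

\begin{theorem}\label{main2}
Let $\Omega$ and $h$ be as in Section 1. For a nonempty compact metric space $K$, the following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is homeomorphic to the kernel $\cK_g$ of \eqref{eq} for some $g\in W^{1,\infty}(\R;L^2(\Omega))$.
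\item[(b)] $K$ has finite covering dimension and trivial shape.
\end{enumerate}
In case {\rm(b)}, the force can be chosen smooth, with all derivatives bounded, and so that the section $\cK_g(0)$ is also homeomorphic to $K$.
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a). Combine Proposition \ref{cell}, Proposition \ref{isuniv} and Theorem \ref{crit2}. Concatenate the forces of $\dots,\sP_2,\sP_1$ on $(-\infty,0]$, and put $g=0$ for $t\ge0$.

(a)$\Rightarrow$(b). The arguments here are of a standard type; compare \cite{KR,CL}. By (F3), $\cK_g$ is identified with a compact subset of $X^{\mathbb N}$ through $y\mapsto(y(-j))_{j\ge0}$.

{\it Shape.} For $0\le s\le1$ and an integer $k$, define a sequence $H_s^k(y)$. Its $j$th term is $U_g(-j,-k)(sy(-k))$ for $j\le k$, and $sy(-j)$ for $j>k$. This is a homotopy from a constant map to the inclusion of $\cK_g$. By (F3) and a diagonal argument, every sequence $H^k_{s_k}(y_k)$ with $k\to\infty$ has a subsequence converging to an element of $\cK_g$. So for large $k$ the homotopy stays in any given neighborhood of $\cK_g$.

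{\it Dimension.} Let $u,\tilde u$ be bounded complete trajectories. Their difference satisfies
\[
w_{tt}+aw_t+Aw+Vw=0,\qquad V=u^2+u\tilde u+\tilde u^2\ge0,
\]
where $c_1\le a\le C(1+|u_t|+|\tilde u_t|)^{p-1}$. For small $\eps_0$, the functional
\[
\mathcal E=\|(w,w_t)\|_X^2+\int Vw^2+2\eps_0\langle w,w_t\rangle
\]
is equivalent to $\|(w,w_t)\|_X^2$, and $\mathcal E'+c\mathcal E\le C\int(a+|V_t|)w^2$.

Put $\varrho(t)=1+\|u_t\|_{L^{p+1}}^{p+1}+\|\tilde u_t\|_{L^{p+1}}^{p+1}$. By the energy identity, the integrals of $\varrho$ over unit intervals are uniformly bounded. H\"older's inequality gives $\int aw^2\le C\varrho\|w\|_{L^{p+1}}^2$, and $p+1<6$. By (F3), $V_t$ ranges over a compact subset of $L^{3/2}$. Hence, for every $\delta>0$,
\[
\mathcal E'+c\mathcal E\le\delta\varrho\,\mathcal E+C_\delta\varrho\,\|w\|^2 .
\]
By Gronwall's lemma there are $T$ and $C$, independent of $t$ and of the trajectories, such that
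\[
\|(w,w_t)(t+T)\|_X\le\tfrac14\|(w,w_t)(t)\|_X+C\sup_{[t,t+T]}\|w\| .
\]
Consider a subset of $\cK_g(t)$ of diameter at most $d$. By (F1) and the Arzel\`a--Ascoli theorem, the corresponding functions $w/d$ lie in a fixed compact subset of $C([t,t+T];L^2)$. So the image of this subset in $\cK_g(t+T)$ is covered by a fixed number $N_0$ of sets of diameter at most $d/2$. Iterating from the remote past, we see that every section has box dimension at most $\log_2N_0$. The kernel is the inverse limit of the compact sets $\cK_g(-j)$, so its covering dimension obeys the same bound.
\end{proof}

\begin{remark}
The period in Theorem \ref{main1} depends on $\Phi$, $r$ and $\eps$, and the proof gives no useful bound for it. The realization in that theorem is approximate, so it yields a conjugacy with $\Phi$ itself when $\Phi$ is structurally stable. The realization in Theorem \ref{main2} is exact, but the force is in general not periodic.
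\end{remark}

\end{document}
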